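\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{{\underline{\alpha}}}
\newcommand{\ua}{{\overline{\alpha}}}
\newcommand{\lC}{{\underline{C}}}
\newcommand{\uC}{{\overline{C}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Gradient estimates via the maximum principle]{Gradient estimates of Dirichlet heat kernels for L\'evy processes via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kulczycki--Ryznar gradient estimate for Dirichlet heat kernels of isotropic unimodal L\'evy processes. It rests on one application of the maximum principle and needs no sharp bounds for the free or the killed heat kernel.
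\end{abstract}

\maketitle

\section{Introduction}

The size of the Dirichlet heat kernel of a jump process is well understood when the domain has some regularity. For the isotropic stable process, sharp bounds were found by Chen, Kim and Song \cite{CKS} in $C^{1,1}$ sets and by Bogdan, Grzywny and Ryznar \cite{BGR10} in $\kappa$-fat sets. In 2014 the latter authors \cite{BGR14a} treated unimodal L\'evy processes with weak scaling. In 2016 Kulczycki and Ryznar \cite[Theorem 1.1]{KR} estimated the gradient of the kernel by the kernel itself, in an arbitrary open set.

Our purpose is to give an elementary proof of their theorem. We obtain it in the following, slightly stronger, form. The definitions are recalled in Section 2.

\begin{theorem}\label{main}
Let $X$ be a pure-jump isotropic L\'evy process in $\R^d$ whose characteristic exponent $\psi$ satisfies $\mathrm{WLSC}(\la,\theta_0,\lC)$ and $\mathrm{WUSC}(\ua,\theta_0,\uC)$, where $\la>0$, $\ua\in(0,2)$, $\theta_0\ge0$ and $\lC,\uC>0$. Suppose that its L\'evy measure is infinite, with a strictly positive density $\nu(x)=\nu(|x|)$. Suppose also that $\nu(r)$ is nonincreasing and absolutely continuous, and that for some constant $a$,
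\begin{equation}\label{hyp}
-\nu'(r)/r \ \text{ is nonincreasing}, \qquad \nu(r)\le a\,\nu(r+1)\ \text{ for } r\ge1.
\end{equation}
Then there is $c=c(d,\psi)$ such that for every nonempty open set $D\subset\R^d$, all $x,y\in D$ and all $t>0$, the gradient $\nabla_x\,p_D(t,x,y)$ exists and
\begin{equation}\label{maineq}
|\nabla_x\,p_D(t,x,y)|\le c\left[\frac1{\delta_D(x)\wedge1}\vee\left(\psi^-(1/t)\wedge\frac1{|x-y|}\right)\right]p_D(t,x,y).
\end{equation}
In particular,
\begin{equation}\label{KReq}
|\nabla_x\,p_D(t,x,y)|\le c\left[\frac1{\delta_D(x)\wedge1}\vee\psi^-(1/t)\right]p_D(t,x,y).
\end{equation}
\end{theorem}

The main theorem of \cite{KR} asserts, under the same assumptions, the existence of the gradient and \eqref{KReq} for $t\le1$.

For Brownian motion, an estimate of this type was obtained in 2006 by Zhang \cite{Z}. For nonnegative harmonic functions, such estimates were proved by Bogdan, Kulczycki and Nowak \cite{BKN} in the stable case and by Kulczycki and Ryznar \cite{KR16} for unimodal processes; see also \cite{GJZ}.

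The proof in \cite{KR}, which is the only earlier one we know, uses two constructions from \cite{KR16}: a L\'evy process in dimension $d+2$ and a difference process in a half-space. It combines them with the Ikeda--Watanabe formula, two-sided bounds for the free kernel and its derivative, and two-sided bounds for the Dirichlet heat kernel of a ball, valid up to the boundary and uniform in the radius. None of these is used below. Our only inputs are the basic properties of $p_t$ and $p_D$ stated in Section 2, and Dynkin's formula.

The idea is as follows. Let $u$ be a smooth positive solution of $\partial_tu=Lu$ in a cylinder, where $L$ is the generator of $X$. Choose a point where $|\nabla\log u|$, suitably weighted, is largest. Let $H$ be the value of $|\nabla\log u|$ there, and split $\nu$ at a radius $r$ of order $1/H$. By maximality, $u$ is comparable to a constant within distance $r$ of that point, so no Harnack inequality is needed. In the differentiated equation, the bounded part of $\nu$ then produces a negative term of order $H\psi(1/r)u$. The other terms cannot balance it if $H$ is too large.

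Maximizing a weighted logarithmic gradient is Bernstein's method in the form used by Cheng and Yau \cite{CY} and Li and Yau \cite{LY}. Cutting the kernel at a radius inversely proportional to the maximum of a derivative, and integrating by parts in the remainder, is the idea behind the nonlinear maximum principle of Constantin and Vicol \cite[Theorem 2.1]{CV}. A Bernstein technique for nonlocal operators was developed by Cabr\'e, Dipierro and Valdinoci \cite{CDV} and by Ros-Oton, Torres-Latorre and Weidner \cite{RTW}. The latter paper also splits the kernel, under a condition like \eqref{nuprime} below. These nonlocal results control derivatives by norms of $u$, whereas Theorem \ref{main} requires the value of $u$ at the same point. We get it by applying the Constantin--Vicol argument to $\nabla u/u$.

Section 2 fixes the notation and states the standard facts we use. Section 3 contains two estimates of $\nu$. Theorem \ref{main} is proved in Section 4, and Section 5 gives two examples.

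\section{Preliminaries}

In Sections 2--4 the process $X$ satisfies the assumptions of Theorem \ref{main}. The letters $c,c_1,c_2,c_3$ denote positive constants depending only on $d$ and $\psi$ (which determine $\nu$), and $c$ may change from line to line. We write $f\approx g$ if $c^{-1}g\le f\le cg$. A radial function and its profile are denoted by the same letter. We put $\delta_D(x)=\dist(x,D^c)$, with $\delta_{\R^d}=\infty$, and $1/0=\infty$. Gradients are taken in the space variable.

The characteristic exponent
\[
\psi(\xi)=\int_{\R^d}(1-\cos\langle\xi,z\rangle)\,\nu(z)\,dz
\]
is radial, continuous, and positive for $\xi\ne0$. We let $\psi^*(r)=\sup_{0\le\rho\le r}\psi(\rho)$ and $\psi^-(s)=\inf\{r\ge0:\psi^*(r)\ge s\}$. The conditions WLSC and WUSC are, respectively, the lower and the upper bound in
\[
\lC\lambda^{\la}\psi(\theta)\le\psi(\lambda\theta)\le\uC\lambda^{\ua}\psi(\theta),\qquad \lambda\ge1,\ \theta\ge\theta_0 .
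\]
As $\psi$ is continuous and positive on $(0,\infty)$, we can replace $\theta_0$ by $1$ at the cost of changing the constants. Thus
\begin{equation}\label{scaling}
c^{-1}\Big(\frac sr\Big)^{\la}\le\frac{\psi(1/r)}{\psi(1/s)}\le c\Big(\frac sr\Big)^{\ua},\qquad 0<r\le s\le1 .
\end{equation}
The lower bound also shows that $\psi^*(1/r)\approx\psi(1/r)$ for $r\in(0,1]$.

By \eqref{scaling} and Fourier inversion, $X$ has a transition density $p_t(z)$ which is continuous on $(0,\infty)\times\R^d$ and smooth in $z$. Since $\nu$ is radial and nonincreasing, so is $p_t$, by Watanabe's theorem \cite{W}. Integrating $p_t$ over the annulus with radii $|z|/2$ and $|z|$ gives
\begin{equation}\label{crude}
p_t(z)\le c|z|^{-d}\,P^0(|X_t|\ge|z|/2)\le c|z|^{-d}.
\end{equation}
We put $p_t=0$ for $t\le0$. The probability in \eqref{crude} tends to $0$ as $t\downarrow0$, so $p_t(z)$ is then continuous on $\R\times(\R^d\setminus\{0\})$.

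For an open set $D$ let $\tau_D=\inf\{t\ge0:X_t\notin D\}$. The Dirichlet heat kernel $p_D(t,x,y)$ is the transition density of $X$ killed at $\tau_D$. It is nonnegative, symmetric in $x$ and $y$, and given by Hunt's formula (see e.g.\ \cite{BGR14a}), which we write for the process started at $y$:
\begin{equation}\label{Hunt}
p_D(t,x,y)=p_t(x-y)-E^y\big[p_{t-\tau_D}(x-X_{\tau_D});\,\tau_D<\infty\big],\qquad t>0,\ x,y\in D.
\end{equation}
Here $|x-X_{\tau_D}|\ge\delta_D(x)$. By \eqref{crude} and dominated convergence, $p_D(\cdot,\cdot,y)$ is continuous on $(0,\infty)\times D$.

Let $C_b^\infty$ be the class of smooth functions that are bounded together with each of their derivatives. For such functions put
\[
Lf(x)=\frac12\int_{\R^d}\big(f(x+z)+f(x-z)-2f(x)\big)\,\nu(z)\,dz .
\]
This operator annihilates constants and commutes with translations, with derivatives and with the reflection $x\mapsto-x$. For $\varphi\in C_c^\infty(\R\times\R^d)$ and a bounded stopping time $\sigma$, Dynkin's formula reads
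\begin{equation}\label{Dynkin}
E^y\varphi(\sigma,X_\sigma)-\varphi(0,y)=E^y\int_0^\sigma(\partial_q+L)\varphi(q,X_q)\,dq .
\end{equation}

\section{Auxiliary estimates of the L\'evy measure}

The estimates in this section are known; see \cite{BGR14} for the first and compare \cite{KR16} for the second. We include their short proofs.

\begin{lemma}\label{size}
For $r\in(0,1]$,
\[
r^d\nu(r)\approx\frac1{r^2}\int_{|z|<r}|z|^2\nu(z)\,dz\approx\psi(1/r).
\]
\end{lemma}

\begin{proof}
Since $1-\cos s\ge s^2/3$ for $|s|\le1$, isotropy and monotonicity of $\nu$ give
\begin{equation}\label{upper}
\psi(1/r)\ge\frac1{3dr^2}\int_{|z|<r}|z|^2\nu(z)\,dz\ge c\,r^d\nu(r).
\end{equation}
It remains to show that $\psi(1/r)\le c\,r^d\nu(r)$. Let $0<s\le\eta<1$. We start from $\psi(1/s)\le2\int(1\wedge|z|^2s^{-2})\nu(z)\,dz$ and split the integral at the radii $\eta s$, $s/\eta$ and $1$. By \eqref{upper} and then \eqref{scaling},
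\begin{align*}
\psi(1/s)&\le c\left[\int_0^{\eta s}\frac{\rho^2}{s^2}\,\psi(1/\rho)\,\frac{d\rho}\rho+\Big(\frac s\eta\Big)^d\nu(\eta s)+\int_{s/\eta}^1\psi(1/\rho)\,\frac{d\rho}\rho+\psi(1)\right]\\
&\le c_1\big(\eta^{2-\ua}+\eta^{\la}\big)\psi(1/s)+c_1\Big(\frac s\eta\Big)^d\nu(\eta s),
\end{align*}
where $c_1$ does not depend on $\eta$. Fix $\eta$ so that $c_1(\eta^{2-\ua}+\eta^{\la})\le1/2$. For $r\le\eta^2$ we take $s=r/\eta$ and get $\psi(1/r)\le c\,\psi(1/s)\le c\,r^d\nu(r)$. For $r\in[\eta^2,1]$ the bound holds because $\nu(r)\ge\nu(1)>0$.
\end{proof}

\begin{lemma}\label{slope}
There is $K=K(d,\psi)$ such that
\begin{equation}\label{nuprime}
|\nu'(s)|\le K\,\frac{\nu(s)}{s\wedge1}\qquad\text{for a.e. } s>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $s_*=s-(s\wedge1)/2\ge s/2$. By \eqref{hyp}, $-\nu'(\rho)\ge|\nu'(s)|/2$ for a.e.\ $\rho\in(s_*,s)$. Integration gives $\nu(s_*)\ge(s\wedge1)|\nu'(s)|/4$, so it is enough to check that $\nu(s_*)\le c\,\nu(s)$. For $s\le1$ this follows from Lemma \ref{size} and \eqref{scaling}. For $1\le s\le2$ it holds with $c=\nu(1/2)/\nu(2)$. For $s\ge2$ we have $\nu(s_*)\le\nu(s-1)\le a\,\nu(s)$.
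\end{proof}

For $r\in(0,1]$ define
\[
\nu_r(z)=\nu(|z|\vee r),\qquad z\in\R^d .
\]
Then $0\le\nu-\nu_r\le\nu$, and $\nu-\nu_r$ vanishes outside $B(0,r)$. The function $\nu_r$ is integrable. By \eqref{nuprime} it is Lipschitz, and
\begin{equation}\label{nur}
|\nabla\nu_r|\le\frac Kr\,\nu_r\qquad\text{a.e. on }\R^d .
\end{equation}

\section{Gradient estimates}

We first treat smooth solutions. This is the main step of the proof.

\begin{proposition}\label{smooth}
Let $R\in(0,1]$, $T=1/\psi^*(1/R)$ and $Q=(0,T]\times B(0,R)$. If $u\in C_b^\infty(\R\times\R^d)$, $\inf u>0$, and $\partial_tu=Lu$ in $Q$, then
\[
|\nabla\log u(T,0)|\le c/R,
\]
where $c=c(d,\psi)$.
\end{proposition}

\begin{proof}
For $(t,x)\in Q$ put
\[
b(x)=\frac R{R^2-|x|^2},\qquad \gamma(t)=\frac1R\Big(\frac Tt\Big)^{1/\la},\qquad \Phi(t,x)=b(x)+\gamma(t).
\]
On $B(0,R)$ the function $1/b$ is $2$-Lipschitz and $1/b(x)\le2(R-|x|)$. From $\nabla b=2b^2x/R$ and $b\ge1/R$ we also get $|\nabla b|\le2b^2$ and $\|\nabla^2b\|\le10b^3$. Let
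\[
A=\sup_Q\frac{|\nabla\log u|}{\Phi}.
\]
Since $\Phi(T,0)=2/R$, it suffices to prove that $A\le c$. We may assume that $A\ge8K$.

\smallskip
\emph{Step 1. The extremal point.}
The function $|\nabla\log u|$ is bounded and the sublevel sets of $\Phi$ are compact subsets of $Q$. Hence $A$ is finite and is attained at some $(t_0,x_0)\in Q$. Multiplying $u$ by a constant, we arrange that $u(t_0,x_0)=1$. Write $\nabla u(t_0,x_0)=Hv$, where $|v|=1$ and $H=A\Phi(t_0,x_0)$, and put
\[
b_0=b(x_0),\qquad r=\frac{2K}H,\qquad \kappa=\frac{2K}A\le\frac14 .
\]
We have to bound $\kappa$ from below. By these definitions,
\begin{equation}\label{kappa}
rb_0+r\gamma(t_0)=\kappa .
\end{equation}
In particular $r\le1/(4b_0)\le(R-|x_0|)/2$. So for $|z|\le r$ we have $x_0+z\in B(0,R)$ and $1/b(x_0+z)\ge1/b_0-2r\ge1/(2b_0)$, that is, $b(x_0+z)\le2b_0$. For such $z$ the function $U(z)=u(t_0,x_0+z)$ satisfies
\[
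|\nabla\log U(z)|\le A\Phi(t_0,x_0+z)\le2H=4K/r .
\]
As $U(0)=1$, it follows that
\begin{equation}\label{flat}
U(z)\ge e^{-4K}\quad\text{and}\quad|U(z)-1|\le c|z|/r,\qquad|z|\le r .
\end{equation}

Now consider $w=\partial_vu-Hu$, where $\partial_v$ is the derivative in the direction $v$. It solves $\partial_tw=Lw$ in $Q$, and by the definition of $A$,
\begin{equation}\label{touch}
w\le A\big(\Phi-\Phi(t_0,x_0)\big)u\quad\text{in }Q,\qquad w(t_0,x_0)=0 .
\end{equation}
With $W(z)=w(t_0,x_0+z)$, the equation at $(t_0,x_0)$ reads
\begin{equation}\label{split}
\begin{split}
\partial_tw(t_0,x_0)&=\frac12\int_{|z|<r}\big(W(z)+W(-z)\big)(\nu-\nu_r)(z)\,dz+\int_{\R^d}W(z)\nu_r(z)\,dz\\
&=\mathrm{I}+\mathrm{II}.
\end{split}
\end{equation}
We compare each of the three terms with $H\psi(1/r)$.

\smallskip
\emph{Step 2. The time derivative.}
By \eqref{kappa} we have $r\gamma(t_0)\le\kappa$. Together with \eqref{scaling}, this gives
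\[
\frac1{t_0}\le\kappa^{\la}\Big(\frac Rr\Big)^{\la}\psi^*(1/R)\le c\,\kappa^{\la}\psi(1/r).
\]
Both sides of the inequality in \eqref{touch} vanish at $(t_0,x_0)$. Comparing their left derivatives in $t$, we obtain
\begin{equation}\label{time}
\partial_tw(t_0,x_0)\ge A\gamma'(t_0)=-\frac{A\gamma(t_0)}{\la\,t_0}\ge-\frac H{\la\,t_0}\ge-c_1\kappa^{\la}H\psi(1/r).
\end{equation}

\smallskip
\emph{Step 3. The term $\mathrm{I}$.}
Let $|z|\le r$. By \eqref{touch}, \eqref{flat} and the bound for $\nabla b$,
\[
W(z)\le A\big(b(x_0+z)-b_0\big)U(z)\le A\big(b(x_0+z)-b_0\big)+cAb_0^2\,\frac{|z|^2}r .
\]
We add the same inequality for $-z$ and use the bound for $\nabla^2b$. Since $Ab_0\le H$ and $rb_0\le\kappa\le1$,
\[
W(z)+W(-z)\le cA\Big(b_0^3+\frac{b_0^2}r\Big)|z|^2\le c\,\kappa H\,\frac{|z|^2}{r^2}.
\]
Lemma \ref{size} now yields
\begin{equation}\label{one}
\mathrm{I}\le c_2\kappa H\psi(1/r).
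\end{equation}

\smallskip
\emph{Step 4. The term $\mathrm{II}$.}
We have $W=\partial_vU-HU$. We may integrate by parts because $U\in C_b^\infty$ and $\nu_r$, $\nabla\nu_r$ are integrable. By \eqref{nur} and the choice of $r$ we have $|\partial_v\nu_r|\le\frac H2\nu_r$. Since $U>0$ on all of $\R^d$,
\[
\mathrm{II}=-\int_{\R^d}U\,(\partial_v\nu_r+H\nu_r)\,dz\le-\frac H2\int_{\R^d}U\nu_r\,dz\le-\frac H2\,\nu(r)\int_{|z|<r}U\,dz .
\]
Hence, by \eqref{flat} and Lemma \ref{size},
\begin{equation}\label{two}
\mathrm{II}\le-c_3H\psi(1/r).
\end{equation}

\smallskip
Substituting \eqref{time}, \eqref{one} and \eqref{two} in \eqref{split} and dividing by $H\psi(1/r)$, we get
\[
c_3\le c_1\kappa^{\la}+c_2\kappa .
\]
So $\kappa$ is bounded below, and $A=2K/\kappa$ is bounded above, by positive constants depending only on $d$ and $\psi$.
\end{proof}

The constant in Proposition \ref{smooth} depends neither on $\inf u$ nor on the bounds for the derivatives of $u$. We can therefore pass to $p_D$ by mollification.

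\begin{lemma}\label{transfer}
Let $D\subset\R^d$ be open, $x,y\in D$, $t>0$ and $0<3R\le\delta_D(x)\wedge1$. Suppose that $t\,\psi^*(1/R)\ge1$ or $|x-y|\ge3R$. Then
\begin{equation}\label{lip}
p_D(t,x',y)\le e^{c|x'-x|/R}\,p_D(t,x,y),\qquad x'\in B(x,R),
\end{equation}
where $c=c(d,\psi)$. Consequently, if $p_D(t,\cdot,y)$ is differentiable at $x$, then
\[
|\nabla_x\,p_D(t,x,y)|\le\frac cR\,p_D(t,x,y).
\]
\end{lemma}

\begin{proof}
For $\eps\in(0,R)$ choose a smooth probability density $\phi_\eps$ on $\R\times\R^d$ with compact support in $(-\eps,0)\times B(0,\eps)$. For $(s,z)\in\R\times\R^d$ let
\begin{align*}
u_\eps(s,z)&=\eps+\int_0^\infty\!\!\int_D\phi_\eps(s-q,z-\zeta)\,p_D(q,\zeta,y)\,d\zeta\,dq\\
&=\eps+E^y\int_0^{\tau_D}\phi_\eps(s-q,z-X_q)\,dq ,
\end{align*}
where we used the symmetry of $p_D$. Only $q\in(s,s+\eps)$ contribute, so derivatives and $L$ may be applied under the integral sign. In particular $u_\eps\in C_b^\infty$. Clearly $u_\eps\ge\eps$.

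Fix $s\in\R$ and $z$ with $\delta_D(z)>\eps$. We apply \eqref{Dynkin} to $\varphi(q,\zeta)=\phi_\eps(s-q,z-\zeta)$ and $\sigma=\tau_D\wedge(|s|+\eps)$. Either $X_\sigma\notin D$ or $\sigma\ge s+\eps$, so $\varphi(\sigma,X_\sigma)=0$. Thus \eqref{Dynkin} becomes
\[
(\partial_s-L)u_\eps(s,z)=\phi_\eps(s,z-y).
\]
The right-hand side vanishes if $s\ge0$, and also if $|z-y|\ge\eps$. Let $T=1/\psi^*(1/R)$. Under either assumption of the lemma, we conclude that $\partial_su_\eps=Lu_\eps$ in $(t-T,t]\times B(x,2R)$.

Proposition \ref{smooth}, applied to translates of $u_\eps$, gives $|\nabla\log u_\eps(t,\cdot)|\le c/R$ on $B(x,R)$. Hence $u_\eps(t,x')\le e^{c|x'-x|/R}u_\eps(t,x)$. Letting $\eps\to0$ and using the continuity of $p_D(\cdot,\cdot,y)$, we obtain \eqref{lip}. The last assertion follows by letting $x'\to x$ along each ray from $x$.
\end{proof}

\begin{lemma}\label{existence}
If $D\subset\R^d$ is open, $y\in D$ and $t>0$, then $p_D(t,\cdot,y)\in C^1(D)$.
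\end{lemma}

\begin{proof}
As in \cite{KR}, we differentiate Hunt's formula. The free kernel is smooth, so we can use Lemma \ref{transfer} for the set $\R^d$, the points $z\ne0$ and $0$, and $R=(|z|\wedge1)/3$. With \eqref{crude}, this gives
\[
|\nabla p_s(z)|\le\frac{c\,p_s(z)}{|z|\wedge1}\le\frac c{|z|^d(|z|\wedge1)},\qquad s>0 .
\]
For $s\le0$ the same is trivially true. Since $|x-X_{\tau_D}|\ge\delta_D(x)$, the random variables $\nabla_x\,p_{t-\tau_D}(x-X_{\tau_D})$ are bounded, locally uniformly in $x\in D$. They are also continuous in $x$. The lemma follows from \eqref{Hunt} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The gradient exists by Lemma \ref{existence}. Let $M$ be the expression in square brackets in \eqref{maineq} and put $R=1/(3M)$. Then $3R\le\delta_D(x)\wedge1$, and we have $M\ge1/|x-y|$ or $M\ge\psi^-(1/t)$. In the first case $|x-y|\ge3R$. In the second case $1/R>\psi^-(1/t)$, so $\psi^*(1/R)\ge1/t$. In both cases Lemma \ref{transfer} gives \eqref{maineq}.
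\end{proof}

\begin{remark}\label{weaker}
Assumption \eqref{hyp} was used only in Lemma \ref{slope}. Theorem \ref{main} therefore remains true if \eqref{hyp} is replaced by \eqref{nuprime}.
\end{remark}

\section{Examples}

\begin{example}
For the isotropic $\alpha$-stable process, $0<\alpha<2$, we have $\psi^-(1/t)=t^{-1/\alpha}$ and $p_{\lambda D}(\lambda^\alpha t,\lambda x,\lambda y)=\lambda^{-d}p_D(t,x,y)$ for $\lambda>0$. Applying \eqref{maineq} to $\lambda D$ and letting $\lambda\to0$, we get
\[
|\nabla_x\,p_D(t,x,y)|\le\frac{c(d,\alpha)}{\delta_D(x)\wedge\big(t^{1/\alpha}\vee|x-y|\big)}\;p_D(t,x,y)
\]
for every open set $D$, all $x,y\in D$ and all $t>0$.
\end{example}

The next process does not satisfy the assumptions of \cite{KR}.

\begin{example}
Let $0<\alpha<2$, $N\ge1$ and
\[
\nu(r)=r^{-d-\alpha}g(\log r),\qquad g(s)=2+N^{-1}\sin(Ns).
\]
Since $1\le g\le3$, we have $\psi(\xi)\approx|\xi|^\alpha$. Moreover $-\nu'(r)=r^{-d-\alpha-1}G(\log r)$, where $G=(d+\alpha)g-g'$ satisfies $0<G\le3(d+\alpha)+1$. Thus $\nu$ is decreasing and satisfies \eqref{nuprime}, so \eqref{maineq} holds by Remark \ref{weaker}. On the other hand, the derivative of $-\nu'(r)/r$ has the sign of $G'-(d+\alpha+2)G$ at $\log r$, and $G'$ takes the value $N$. Hence \eqref{hyp} fails when $N$ is large.
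\end{example}

\end{document}
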